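\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\from}[1]{\xleftarrow{#1}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\blank}{\square}

\title{Horn clauses, and short proofs for simulation\\ on (succinct) one-counter nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Jan\v{c}ar, Osi\v{c}ka and Sawa (LMCS 2023) that, on one-counter nets with binary updates, every relation between bisimilarity and simulation preorder is EXPSPACE-hard, and simulation preorder is EXPSPACE-complete. For the lower bound we turn Horn clauses into a net with three kinds of rules, in which all underivable atoms with the same counter value are bisimilar. The net needs neither two copies of a game nor choice gadgets.

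For the upper bound we prove the belt theorem, with its polynomial bounds, by a single induction over a finite list of slopes. The proof uses no auxiliary game and no limit slopes. We also give the resulting polynomial-space algorithm for non-succinct nets in full.
\end{abstract}

\section{Introduction}

A one-counter net (OCN) is a finite automaton with a counter that must stay nonnegative and cannot be tested for zero. A step changes the counter by at most one. In a \emph{succinct} net (SOCN) the changes are arbitrary integers given in binary.

Abdulla and \v{C}er\={a}ns~\cite{AC98} proved that simulation preorder on OCNs is decidable. The geometric reason is the \emph{belt theorem}~\cite{JMS99,JKM00}: for fixed control states, the boundary between simulated and non-simulated pairs of counter values runs between two parallel lines. Srba~\cite{Srb09} showed that the problem is PSPACE-hard. Hofman, Lasota, Mayr and Totzke~\cite{HLMT16} bounded the slopes and widths of the belts polynomially, by means of an auxiliary slope game. This put the problem in PSPACE for OCNs and in EXPSPACE for SOCNs. They asked for the exact complexity in the succinct case, and Jan\v{c}ar, Osi\v{c}ka and Sawa~\cite{JOS18,JOS23} supplied the matching lower bound.

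\begin{thm}[\cite{JOS23}; upper bound from~\cite{HLMT16}]\label{th:main}
On succinct one-counter nets,
\begin{enumerate}
\item every relation that includes bisimilarity and is included in simulation preorder is EXPSPACE-hard to decide;
\item simulation preorder is in EXPSPACE, and hence EXPSPACE-complete.
\end{enumerate}
\end{thm}

The hardness proof in~\cite{JOS23} goes from Turing machines through a problem on sequences and through countdown games to reachability games on SOCNs. (Hunter~\cite{Hun15} had derived the hardness of the last problem from~\cite{GHOW10}.) It then takes two copies of the game and links them by gadgets for Defender's forcing~\cite{JS08}, in which counter updates are split over two rounds. The same paper reproves the belt theorem geometrically. That proof works with limit slopes, has to rule out irrational ones, and obtains the polynomial bounds in a second stage.

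\paragraph{Our contribution}
We give simpler proofs of both parts of Theorem~\ref{th:main}. The only external result we use is Savitch's theorem, in the form NPSPACE${}={}$PSPACE~\cite{Sav70}.

The idea of the lower bound can be seen without a counter. Take one state for each variable of a set of Horn clauses, and one more state $U$. Each clause is an action. Under the clause $X\leftarrow Y\wedge Z$, \emph{every} state can move to $Y$, to $Z$ and to $U$, except that $X$ cannot move to $U$. If $Y$ or $Z$ is equivalent to $U$, the missing move makes no difference. If neither simulates $U$, then $X$ does not simulate $U$ either. So the failure to simulate $U$ propagates exactly as derivability does. One inference takes one round, and a counter can be added with no further gadget.

For the belt theorem, fix a slope and a finite winning strategy of Attacker. For each pair of control states, take the position of the strategy that lies highest above a line of this slope, and let Attacker always play as in that position. Then every cycle of control states loses height. Simple cycles have small effects, so they do not gain height even with respect to the next steeper slope with small numerator and denominator. An induction over these slopes gives the existence of the belts, their rationality and their bounds together. The bounds are those of~\cite{HLMT16} in terms of the number of states.

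Several ingredients are borrowed. Writing a computation as a single recurrent sequence is taken from~\cite{JOS23}, and goes back to~\cite{CKS81,JS07}. Horn clauses over the natural numbers are a form of temporal Datalog~\cite{CI88}, and EXPSPACE-hardness is known for related languages with binary time offsets~\cite{BKRXZ18}. Our net is a compressed form of Defender's forcing, and making all nodes of one truth value bisimilar is in the spirit of the P-hardness proof of Sawa and Jan\v{c}ar for finite systems~\cite{SJ01}. The descent through the slopes of simple cycles also underlies the slope game of~\cite{HLMT16}. Replaying Attacker's rank-reducing move in a position won by Defender is the step behind the ``vector travel'' of~\cite{JOS23}. The final algorithm uses the periodicity argument of~\cite{JMS99,JKM00,HLMT16}. What we believe to be new is the one-round reduction for nets in Section~\ref{sec:net} and the extremal argument in Section~\ref{sec:belt}.

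\paragraph{Organization of the paper}
Notation is fixed in Section~\ref{sec:def}. Sections~\ref{sec:horn} and~\ref{sec:net} prove part~1 of Theorem~\ref{th:main}. Section~\ref{sec:structure}, which is independent of them, proves the belt theorem and part~2. Section~\ref{sec:rem} contains two remarks.

\section{Basic Definitions}\label{sec:def}

We write $\Nat=\{0,1,2,\dots\}$, and $[i,j]$ for the set of integers $k$ with $i\le k\le j$.

\paragraph{One-counter nets}
A \emph{SOCN} $\calN=(Q,Act,\delta)$ consists of finite sets of \emph{control states}, \emph{actions}, and \emph{rules} $p\gt{a,z}p'$, where $p,p'\in Q$, $a\in Act$, and $z\in\Zset$ is given in binary. It is an \emph{OCN} if $z\in[-1,1]$ in all rules. A \emph{configuration} is written $p(m)$, with $p\in Q$ and $m\in\Nat$; in inputs, $m$ is given in binary. The rule $p\gt{a,z}p'$ is \emph{enabled} in $p(m)$ if $m+z\ge0$, and it then yields the \emph{move} $p(m)\gt{a}p'(m+z)$.

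\paragraph{Simulation and bisimilarity}
A \emph{position} is a pair of configurations. A set $R$ of positions is a \emph{simulation} if, whenever $(C,D)\in R$, each move $C\gt{a}C'$ (of \emph{Attacker}) has a response $D\gt{a}D'$ (of \emph{Defender}) with $(C',D')\in R$. It is a \emph{bisimulation} if both $R$ and $R^{-1}$ are simulations. The largest simulation is the \emph{simulation preorder} $\preceq$, and the largest bisimulation is \emph{bisimilarity} $\sim$.

\paragraph{Ranks}
Let $\preceq_0$ contain all positions, and let $\preceq_{r+1}$ contain those in which each move of Attacker has a response leading into $\preceq_r$. A configuration has finitely many moves, so the intersection of this decreasing sequence is a simulation, and thus equals $\preceq$. The \emph{rank} of a position outside $\preceq$ is the least $r$ for which it is outside $\preceq_r$. In such a position Attacker has an enabled \emph{rank-reducing} rule: all responses to it, if there are any, lead to positions outside $\preceq$ of smaller rank.

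\paragraph{Horn programs}
A \emph{program} $\calP$ has a finite set $V$ of \emph{predicates}, a \emph{bound} $b_X\in\Nat$ for each $X\in V$, and finitely many \emph{clauses} $X\from{z}B$, where $X\in V$ is the \emph{head}, $z\in\Zset$, and $\emptyset\ne B\subseteq V$. Numbers are given in binary. An \emph{atom} is an expression $X(k)$ with $X\in V$ and $k\in\Nat$. The \emph{derivable} atoms are defined inductively: $X(k)$ is derivable if
\begin{itemize}
\item $k<b_X$ (then $X(k)$ is an \emph{axiom}), or
\item there is a clause $X\from{z}B$ such that $k+z\ge0$ and $Y(k+z)$ is derivable for all $Y\in B$.
\end{itemize}

\section{EXPSPACE-Hardness of Derivability}\label{sec:horn}

\begin{prop}\label{prop:horn}
Let $L$ be a language in EXPSPACE. From a word $w$ one can construct, in polynomial time, a program with a predicate $G$ such that $G(0)$ is derivable iff $w\in L$.
\end{prop}

\begin{proof}
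Let $n=|w|$. We fix a deterministic one-tape Turing machine $\calM$ deciding $L$, with the following conventions. It uses the cells $0,\dots,h-1$, where $h=2^{P(n)}\ge n+3$ for a fixed polynomial $P$. The input is in the cells $1,\dots,n$, and the other cells hold the blank $\blank$. The head starts in cell $1$ and never visits the cells $0$ and $h-1$. The machine accepts by entering $q_{acc}$ while scanning a blank, and a halting configuration repeats forever.

Let $\Delta$ consist of the tape symbols and the pairs (state, tape symbol). Write each configuration of the run on $w$ as a word in $\Delta^h$, from cell $h-1$ down to cell $0$, and concatenate these words into a sequence $S(0),S(1),\dots$. Put $\ell=h-n-2$. Then $S(k)=\blank$ for $k<\ell$, and the $n+3$ symbols $S(\ell),\dots,S(h)$ can be read off from $w$. The next content of a cell is a fixed function $D:\Delta^3\to\Delta$ of the cell and its two neighbours, so
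\begin{equation}\label{eq:rec}
S(k)=D\big(S(k-h-1),\,S(k-h),\,S(k-h+1)\big)\qquad\text{for all }k>h.
\end{equation}
This holds for the two end cells as well: their missing neighbour is represented by an end cell of an adjacent configuration, which is blank.

The predicates are $Z$, and $[\beta]_i$ for $\beta\in\Delta$ and $i\in[0,2]$. We read $Z(k)$ as ``$k=0$'' and $[\beta]_i(k)$ as ``$S(k+i)=\beta$''. The bound of $Z$ is $1$, the bound of $[\blank]_0$ is $\ell$, and the other bounds are $0$. We put $G=[(q_{acc},\blank)]_0$ and take the clauses
\begin{align}
[S(j)]_0&\from{-j}\{Z\} && (j\in[\ell,h]),\label{cl:init}\\
{[\beta]_i}&\from{i}\{[\beta]_0\} && (\beta\in\Delta,\ i\in[1,2]),\label{cl:shift}\\
{[D(\alpha,\beta,\gamma)]_0}&\from{-h-1}\{[\alpha]_0,[\beta]_1,[\gamma]_2\} && (\alpha,\beta,\gamma\in\Delta),\label{cl:step}\\
G&\from{1}\{G\}.\label{cl:goal}
\end{align}

Every atom $[S(k)]_0(k)$ is derivable. For $k\le h$ it is an axiom or is given by~\eqref{cl:init}. For $k>h$ it follows by induction, using~\eqref{eq:rec}, \eqref{cl:shift} and~\eqref{cl:step}. So if $w\in L$, then some $G(k)$ is derivable, and~\eqref{cl:goal} yields $G(0)$.

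If $w\notin L$, then every $G(k)$ is false under our reading. The axioms are true, and all clauses preserve truth, \eqref{cl:goal} vacuously. Hence $G(0)$ is not derivable.
\end{proof}

\section{Derivability Reduces to (Bi)simulation}\label{sec:net}

Given a program $\calP$, we add to $V$ a fresh predicate $U$ that has bound $0$ and occurs in no clause. No atom $U(k)$ is derivable.

The net $\calN_\calP$ has the control states $V\cup\{\bot\}$, so atoms are configurations. Its actions are the clauses of $\calP$ and one more action $e$. The state $\bot$ has no rules, and each $X\in V$, including $U$, has the rules
\begin{align}
&X\gt{e,\,-b_X}\bot,\label{r:axiom}\\
&X\gt{\pi,\,z}Y &&\text{for each clause $\pi=(A\from{z}B)$ and each $Y\in B$},\label{r:body}\\
&X\gt{\pi,\,z}U &&\text{for each clause $\pi=(A\from{z}B)$ with $A\ne X$}.\label{r:U}
\end{align}

\begin{lem}\label{lem:net}
For every atom $X(k)$:
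\begin{enumerate}
\item[(a)] if $X(k)$ is derivable, then $U(k)\not\preceq X(k)$;
\item[(b)] if $X(k)$ is not derivable, then $U(k)\sim X(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use induction on the derivation. If $k<b_X$, then $U(k)$ has an $e$-move and $X(k)$ has none. If $X(k)$ is derived by $\pi=(X\from{z}B)$, Attacker plays $U(k)\gt{\pi}U(k+z)$. Since $X$ is the head of $\pi$, each response leads to some $Y(k+z)$ with $Y\in B$, and $U(k+z)\not\preceq Y(k+z)$ by induction.

(b) Let $R$ consist of all pairs of equal configurations, all pairs $(\bot(i),\bot(j))$, and all pairs $(X(k),X'(k))$ of underivable atoms with the same counter value. As $R$ is symmetric, it suffices to show that it is a simulation. Only pairs of the last kind need checking.

An $e$-move of $X(k)$ is answered by the $e$-move of $X'(k)$, which exists because $X'(k)$ is not an axiom. Any other move of $X(k)$ is also a move of $X'(k)$, with the same action and target, unless it is $X(k)\gt{\pi}U(k+z)$ for a clause $\pi=(X'\from{z}B)$. In that case $k+z\ge0$, and since $X'(k)$ is underivable, $Y(k+z)$ is underivable for some $Y\in B$. Defender responds with $X'(k)\gt{\pi}Y(k+z)$, and $(U(k+z),Y(k+z))\in R$.
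\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Let ${\sim}\subseteq\rho\subseteq{\preceq}$, and let $L$ be in EXPSPACE. Apply Proposition~\ref{prop:horn} to the complement of $L$ and a word $w$, and build $\calN_\calP$ from the resulting program $\calP$. By Lemma~\ref{lem:net}, $w\in L$ iff $(U(0),G(0))\in\rho$. The reduction takes polynomial time. Even logarithmic space suffices, since the only large numbers to be written are within $n+2$ of $2^{P(n)}$ in absolute value.
\end{proof}

\section{Structure of Simulation Preorder, and the Upper Bound}\label{sec:structure}

We fix an OCN $\calN=(Q,Act,\delta)$ and put $N=|Q|^2$. The $N$ pairs of control states are called \emph{planes}. The position $(p(m),q(n))$ lies in the plane $(p,q)$, at the point $(m,n)$. As in~\cite{JOS23}, it is \emph{black} if $p(m)\preceq q(n)$, and \emph{white} otherwise.

\paragraph{Slopes and heights}
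We represent the slope $\nu/\mu$, possibly infinite, by the number $\nu/(\mu+\nu)$, and we only use the finite set
\[
T=\Big\{\frac{\nu}{\mu+\nu}\ \Big|\ \mu,\nu\in[0,N],\ \mu+\nu>0\Big\}.
\]
Its least element is $0$ and its greatest is $1$. For $t\in T$ with $t<1$, let $t^+$ be the next larger element of $T$. The \emph{height} with respect to $t$ is the linear function
\[
\varphi_t(m,n)=(1-t)\,n-t\,m .
\]
The height $\varphi_t(x)$ of a position $x$ is the height of its point. We need three facts.
\begin{enumerate}
\item[(F1)] If $u,v\in[-1,1]$, then $|\varphi_t(u,v)|\le1$.
\item[(F2)] If $m,n\in\Nat$, then $\varphi_t(m,n)$ is nonincreasing in $t$, from $n$ at $t=0$ to $-m$ at $t=1$. In particular, positive height implies $n>0$, and negative height implies $m>0$.
\item[(F3)] If $u,v\in[-N,N]$, $t<1$ and $\varphi_t(u,v)<0$, then $\varphi_{t^+}(u,v)\le0$.
\end{enumerate}
The first two are immediate. If the third failed, we would have $(u,v)\neq(0,0)$ and $(1-r)v=ru$ for a real $r$ with $t<r<t^+$. But then $r=|v|/(|u|+|v|)\in T$, which is impossible.

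\subsection{Belt theorem}\label{sec:belt}

\begin{thm}[Quantitative belt theorem]\label{th:belt}
For each plane $c$ there is $t\in T$ such that $\varphi_t(x)\le N-1$ for all white positions $x$ in $c$, and $\varphi_t(y)\ge 1-N$ for all black positions $y$ in $c$.
\end{thm}

Thus the plane is black above the belt $|\varphi_t|\le N-1$ and white below it. The proof uses two definitions and two lemmas.

\paragraph{High planes}
For $t\in T$, call a set $H$ of planes \emph{$t$-high} if each plane in $H$ contains a white position $x$ with $\varphi_t(x)>N-|H|$. The empty set is $t$-high, and so is any union of $t$-high sets. Let $H_t$ be the largest $t$-high set. By (F2), $H_t\supseteq H_{t^+}$ and $H_1=\emptyset$. The threshold depends on $|H|$ so that we get the following closure property:
\begin{equation}\label{eq:closed}
\text{if a plane $d$ contains a white $x$ with $\varphi_t(x)>N-|H_t|-1$, then $d\in H_t$.}
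\end{equation}
Indeed, otherwise $H_t\cup\{d\}$ would be a larger $t$-high set.

\paragraph{Plans}
A \emph{plan} on a set $H$ of planes assigns to each $c=(p,q)\in H$ one rule $p\gt{a,u}p'$. It is a strategy of Attacker that ignores the counters. For each rule $q\gt{a,v}q'$ with the same action, the plan has an \emph{edge} from $c$ to $(p',q')$ with the \emph{effect} $(u,v)$. The effect of a path is the sum of the effects of its edges.

\begin{lem}\label{lem:plan}
For each $t\in T$ there is a plan on $H_t$ in which every edge ends in $H_t$ and the effect $(u,v)$ of every cycle satisfies $\varphi_t(u,v)<0$.
\end{lem}

\begin{proof}
Fix a rank-reducing rule in each white position $x$, and call the positions reached by this rule and a response the \emph{children} of $x$. In each plane of $H_t$ choose a white position of height greater than $N-|H_t|$. Let $F$ consist of these positions and all their descendants. It is finite, because ranks decrease and each position has finitely many children.

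For $c\in H_t$, let $x_c$ be a position of $F$ in the plane $c$ that has the greatest height and, subject to this, the least rank. The plan assigns to $c$ the rule fixed in $x_c$.

Consider an edge from $c$ to $d$ with effect $(u,v)$. We have $\varphi_t(x_c)>N-|H_t|\ge0$, so Defender's counter in $x_c$ is positive by (F2). Hence Defender's rule on this edge is enabled in $x_c$, and yields a child $x'\in F$ in the plane $d$. By (F1),
\[
\varphi_t(x')=\varphi_t(x_c)+\varphi_t(u,v)>N-|H_t|-1,
\]
so $d\in H_t$ by~\eqref{eq:closed}. The choice of $x_d$ now gives
\[
\varphi_t(u,v)\le\varphi_t(x_d)-\varphi_t(x_c),
\]
with equality only if $\rank(x_d)\le\rank(x')<\rank(x_c)$. Along a cycle the right-hand sides sum to $0$. At least one of the inequalities is strict, since the rank cannot decrease on every edge of a cycle.
\end{proof}

\begin{lem}\label{lem:black}
Let $t\in T$, $t<1$. Each black position $y$ in a plane of $H_t$ satisfies $\varphi_{t^+}(y)\ge1-N$.
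\end{lem}

\begin{proof}
We use induction on $t\in T$. Take the plan on $H_t$ from Lemma~\ref{lem:plan}. Any finite path in it decomposes into simple cycles, each of length at most $N$, and at most $N-1$ further edges. This has two consequences.
\begin{enumerate}
\item[(i)] No path increases $\varphi_{t^+}$ by more than $N-1$. Indeed, no simple cycle increases it, by (F3), and each further edge adds at most $1$, by (F1).
\item[(ii)] Along an infinite path, $\varphi_t$ tends to $-\infty$. Indeed, each of the finitely many simple cycles decreases it.
\end{enumerate}

Suppose that $y_0$ is black, lies in a plane of $H_t$, and has $\varphi_{t^+}(y_0)<1-N$. Starting in $y_0$, let Attacker follow the plan, and let Defender always respond so as to reach a black position. By (i), each position reached has $\varphi_{t^+}<0$. So Attacker's counter stays positive by (F2), and the planned rule is always enabled. We get an infinite sequence $y_0,y_1,\dots$ of black positions in planes of $H_t$, and $\varphi_t(y_j)\to-\infty$ by (ii).

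For $t=0$ this is impossible, since $\varphi_0$ is Defender's counter. For $t=r^+$ we have $H_t\subseteq H_r$, so the induction hypothesis gives $\varphi_t(y_j)\ge1-N$ for all $j$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:belt}]
Take the least $t\in T$ with $c\notin H_t$; it exists because $H_1=\emptyset$. The bound for white positions follows from~\eqref{eq:closed}. The bound for black positions is trivial if $t=0$. If $t=r^+$, then $c\in H_r$, and Lemma~\ref{lem:black} gives the bound.
\end{proof}

\subsection{Polynomial-space algorithm}\label{sec:alg}

\begin{thm}[\cite{HLMT16}]\label{th:pspace}
Simulation preorder on OCNs is in PSPACE.
\end{thm}

We sweep the planes along the lines $m+n=s$, which we call \emph{levels}. On level $s$ we have $\varphi_t(m,n)=n-ts$, so horizontal and vertical belts need no separate treatment.

\paragraph{Frontiers}
A \emph{frontier} $g$ consists of a function $g_c:\Nat\to\Nat$ for each plane $c$. It describes the relation
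\[
R_g=\{\,(p(m),q(n))\mid n\ge g_{(p,q)}(m+n)\,\}.
\]
The pairs $(p(m),p(m+1))$ form a simulation, so a black position stays black when $m$ decreases and $n$ increases. Hence ${\preceq}=R_f$, where $f_c(s)\in[0,s+1]$ is the number of white positions of $c$ on level $s$. If $t_c$ is the number given for $c$ by Theorem~\ref{th:belt}, then
\begin{equation}\label{eq:near}
|f_c(s)-t_cs|\le N\qquad\text{for all }s.
\end{equation}
To see this, apply the theorem to the last white position of the level, with $n=f_c(s)-1$, and to the first black one, with $n=f_c(s)$. If one of them does not exist, the corresponding inequality is trivial.

A frontier $g$ is \emph{correct at level $s$} if for each plane $c=(p,q)$ and each rule $p\gt{a,u}p'$ with
\begin{equation}\label{eq:A}
g_c(s)\le s+\min\{u,0\}
\end{equation}
there is a rule $q\gt{a,v}q'$ such that $s+u+v\ge0$ and, for $d=(p',q')$,
\begin{equation}\label{eq:B}
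g_d(s+u+v)\le g_c(s)+v.
\end{equation}
This condition involves only the levels from $s-2$ to $s+2$.

\begin{prop}\label{prop:local}
$R_g$ is a simulation iff $g$ is correct at all levels.
\end{prop}

\begin{proof}
Condition~\eqref{eq:A} says that level $s$ has a position with $n=g_c(s)$, and that Attacker's rule is enabled there. If $R_g$ is a simulation, a response in this position gives~\eqref{eq:B}. Conversely, let $g$ be correct at all levels, let $(p(m),q(n))\in R_g$ lie on level $s$, and let $p\gt{a,u}p'$ be enabled in $p(m)$. Then $g_c(s)\le n=s-m\le s+\min\{u,0\}$. So some rule $q\gt{a,v}q'$ satisfies $n+v\ge g_d(s+u+v)\ge0$. This rule is enabled in $q(n)$ and leads into $R_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pspace}]
By Savitch's theorem, a nondeterministic algorithm suffices. To verify $p(m)\preceq q(n)$, put
\[
s_0=m+n+12N^3+1,\qquad W=(4N^2+1)^{5N}.
\]
Guess $t_c\in T$ for each plane $c$. Then, for $s=0,1,\dots,s_0+W+2$, guess values $g_c(s)\in\Nat$ with $|g_c(s)-t_cs|\le N$, keeping only the last five levels in memory. Accept if $g$ is correct at all levels up to $s_0+W$ and $g_{(p,q)}(m+n)\le n$. All numbers have polynomially many bits. If $p(m)\preceq q(n)$, then guessing $f$ succeeds, by~\eqref{eq:near} and Proposition~\ref{prop:local}.

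Conversely, consider an accepting run. Put $o_c(s)=g_c(s)-t_cs$, and let the \emph{window} at $s\ge2$ be the tuple of the $5N$ offsets $o_c(s+j)$ with $j\in[-2,2]$. An offset $o_c(s)$ has absolute value at most $N$, and is a multiple of $1/(\mu+\nu)$, where $t_c=\nu/(\mu+\nu)$ and $\mu+\nu\le2N$. So there are at most $W$ different windows. The inequalities~\eqref{eq:A} and~\eqref{eq:B} can be written as
\[
(t_c-1)\,s\le\min\{u,0\}-o_c(s),\qquad
(t_d-t_c)\,s\le o_c(s)-o_d(s+u+v)+\varphi_{t_d}(u,v).
\]
The right-hand sides have absolute value at most $3N$. Each coefficient of $s$ is a difference of two elements of $T$, so it is zero or has absolute value at least $1/(4N^2)$. For $s>12N^3$, a nonzero coefficient decides the inequality by its sign. Hence correctness at a level $s\ge s_0$ depends only on the window at $s$.

Two levels $s_1<s_2$ in $[s_0,s_0+W]$ have the same window. Put $\lambda=s_2-s_1$. Then $t_c\lambda=g_c(s_2)-g_c(s_1)$, so $t_c\lambda\in\Nat$. Keep $g$ on the levels up to $s_2+2$, and define it on all later levels by
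\[
g_c(s)=g_c(s-\lambda)+t_c\lambda .
\]
For each $s\ge s_2$, the window at $s$ now equals the window at $s-\lambda\ge s_0$. The levels up to $s_2$ were checked, so by induction $g$ is correct at all levels. By Proposition~\ref{prop:local}, $R_g$ is a simulation, and it contains $(p(m),q(n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
Given a SOCN, let $M$ be the least positive bound on the absolute values of its updates. We keep the counter modulo $M$ in the control state, representing $p(Mk+r)$, where $r\in[0,M-1]$, by $\langle p,r\rangle(k)$. A rule $p\gt{a,z}p'$ becomes the $M$ rules
\[
\langle p,r\rangle\gt{a,\ \lfloor(r+z)/M\rfloor}\langle p',(r+z)\bmod M\rangle ,
\]
whose updates lie in $[-1,1]$. The result is an OCN of exponential size with an isomorphic transition system, and Theorem~\ref{th:pspace} applies to it.
\end{proof}

\section{Additional Remarks}\label{sec:rem}

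The paper~\cite{JOS23} also proves that existential countdown games are EXPSPACE-complete, and that belts of succinct nets can have double-exponential periods. Our proof of Theorem~\ref{th:main} does not pass through these results, and we have not reproved them.

Rule~\eqref{r:axiom} replaces a zero test in the usual way: Attacker claims that the counter is small, and Defender refutes the claim by a decrement. Such a test is also needed in~\cite[Lemma~4.3]{JOS23}. As printed there, the winning action is enabled in $p_{win}(k)$ for every $k$, although the only target of the game is $p_{win}(0)$. Letting this action lead to a dead state, with update $0$ from $p_{win}$ and $-1$ from its copy, restores the correctness of that reduction.

\begin{thebibliography}{99}

\bibitem{AC98}
P.~A. Abdulla and K.~\v{C}er\={a}ns.
Simulation is decidable for one-counter nets.
In \emph{Proc. CONCUR 1998}. Springer, 1998.

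\bibitem{BKRXZ18}
S.~Brandt, E.~G\"uzel Kalayc{\i}, V.~Ryzhikov, G.~Xiao, and M.~Zakharyaschev.
Querying log data with metric temporal logic.
\emph{J. Artif. Intell. Res.}, 62, 2018. arXiv:1703.08982.

\bibitem{CKS81}
A.~K. Chandra, D.~Kozen, and L.~J. Stockmeyer.
Alternation.
\emph{J. ACM}, 28(1), 1981.

\bibitem{CI88}
J.~Chomicki and T.~Imieli\'nski.
Temporal deductive databases and infinite objects.
In \emph{Proc. PODS 1988}, pages 61--73. ACM, 1988.

\bibitem{GHOW10}
S.~G\"oller, C.~Haase, J.~Ouaknine, and J.~Worrell.
Model checking succinct and parametric one-counter automata.
In \emph{Proc. ICALP 2010}. Springer, 2010.

\bibitem{HLMT16}
P.~Hofman, S.~Lasota, R.~Mayr, and P.~Totzke.
Simulation problems over one-counter nets.
\emph{Log. Methods Comput. Sci.}, 12(1:6), 2016. arXiv:1602.00476.

\bibitem{Hun15}
P.~Hunter.
Reachability in succinct one-counter games.
In \emph{Proc. RP 2015}. Springer, 2015.

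\bibitem{JKM00}
P.~Jan\v{c}ar, A.~Ku\v{c}era, and F.~Moller.
Simulation and bisimulation over one-counter processes.
In \emph{Proc. STACS 2000}. Springer, 2000.

\bibitem{JMS99}
P.~Jan\v{c}ar, F.~Moller, and Z.~Sawa.
Simulation problems for one-counter machines.
In \emph{Proc. SOFSEM 1999}. Springer, 1999.

\bibitem{JOS18}
P.~Jan\v{c}ar, P.~Osi\v{c}ka, and Z.~Sawa.
EXPSPACE-hardness of behavioural equivalences of succinct one-counter nets.
arXiv:1801.01073, 2018.

\bibitem{JOS23}
P.~Jan\v{c}ar, P.~Osi\v{c}ka, and Z.~Sawa.
Countdown games, and simulation on (succinct) one-counter nets.
\emph{Log. Methods Comput. Sci.}, 19(1:11), 2023. arXiv:2008.11753.

\bibitem{JS07}
P.~Jan\v{c}ar and Z.~Sawa.
A note on emptiness for alternating finite automata with a one-letter alphabet.
\emph{Inf. Process. Lett.}, 104(5), 2007.

\bibitem{JS08}
P.~Jan\v{c}ar and J.~Srba.
Undecidability of bisimilarity by Defender's forcing.
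\emph{J. ACM}, 55(1), 2008.

\bibitem{Sav70}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{J. Comput. Syst. Sci.}, 4(2), 1970.

\bibitem{SJ01}
Z.~Sawa and P.~Jan\v{c}ar.
P-hardness of equivalence testing on finite-state processes.
In \emph{Proc. SOFSEM 2001}. Springer, 2001.

\bibitem{Srb09}
J.~Srba.
Beyond language equivalence on visibly pushdown automata.
\emph{Log. Methods Comput. Sci.}, 5(1:2), 2009.

\end{thebibliography}

\end{document}
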